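# The connection problem for the radial Toda equations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the connection problem between $0$ and $\infty$ for the radial periodic Toda equations of every rank. The data at $0$ define a measure with $N$ atoms, and the data at $\infty$ turn out to be its Verblunsky coefficients. The result covers all real solutions and a full-dimensional family of complex solutions, including solutions with poles. For all real solutions we also evaluate the connection constant of the tau function.

## 1. Introduction and results

Fix $N\ge2$ and put $\omega=e^{2\pi i/N}$. The radial Toda equations of type $A_{N-1}$ are
$$q_j''+\frac{q_j'}r=e^{q_{j+1}-q_j}-e^{q_j-q_{j-1}},\qquad q_{j+N}=q_j,\qquad \sum_{j=1}^Nq_j=0. \tag{1}$$
For $N=2$ this is Painlevé III$(D_8)$. For $N=3$ and $q=(-v,0,v)$ it is the degenerate third Painlevé equation of Kitaev and Vartanian with $a=0$. In their notation, $u=\frac\epsilon2(\epsilon b)^{2/3}\tau^{1/3}e^v$ and $r=3(\epsilon b)^{1/3}\tau^{2/3}$.

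### Previous results

To my knowledge, connection formulae for general solutions have been proved only when (1) reduces to a Painlevé equation.

- The case $N=2$ is due to Novokshenov and Kitaev; see [FIKN].
- The degenerate third Painlevé equation was treated by Kitaev [K] and by Kitaev and Vartanian [KV1, KV2]. The paper [KV2] describes its solutions with poles. Shimomura [Sh] treated the other complex directions.
- Guest, Its, Kosmakov, Miyahara and Odoi [G1, G2] treated the same reduction of $N=3$ by a $3\times3$ Riemann–Hilbert method. They name general rank as the goal of their programme.
- For general $N$, the problem is solved for a special family with at most half the full number of parameters, by Tracy and Widom [TW] and by Guest, Its and Lin [GIL]. Extrapolating from this family, Gavrylenko, Grassi and Hao [GGH] proposed the form of the general expansion at infinity.
- For generic solutions, the tau-function constant for $N=2$ was conjectured by Its, Lisovyy and Tykhyy and proved by Its and Prokhorov [IP]. See [ILTZ] for other Painlevé equations.

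Theorems 1–3 below hold for every $N$, with all $2N-2$ parameters and no symmetry assumption.

### Data at zero

Let $\mathcal P$ be the set of $(\gamma,\rho)\in\mathbb C^N\times\mathbb C^N$ with $\sum\gamma_j=\sum\rho_j=0$ and $\operatorname{Re}\beta_j>0$ for all $j$, where $\beta_j=2+\gamma_{j+1}-\gamma_j$. By Lemma 4, each such pair determines a unique solution with
$$q(r)=\gamma\log r+\rho+o(1),\qquad r\to0. \tag{2}$$
For $j\in\mathbb Z$ put
$$x_j=\frac{j+\gamma_j/2}N,\qquad z_j=e^{2\pi ix_j},\qquad w_j=e^{\rho_j}(2N)^{\gamma_j}\prod_{k=1}^{N-1}\Gamma(x_j-x_{j-k})^2 .$$
Let $\mu=\sum_{j=1}^Nw_j\delta_{z_j}$. Define
$$\Delta_k^{(n)}=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=k}}\ \prod_{j\in I}w_jz_j^n\prod_{\substack{j,l\in I\\ j<l}}4\sin^2\pi(x_j-x_l),\qquad \Delta_k=\Delta_k^{(0)}.$$
Let $\mathcal P^*\subset\mathcal P$ be the set where $\Delta_1\cdots\Delta_{N-1}\ne0$. It is open, dense and connected, and it contains all real points of $\mathcal P$. On it, for $1\le k<N$, put
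$$c_{\pm k}=(-1)^k\frac{\Delta_k^{(\pm1)}}{\Delta_k},\qquad d_k=1-c_kc_{-k}=\frac{\Delta_{k-1}\Delta_{k+1}}{\Delta_k^2},\qquad \nu_k=-\frac{\log d_k}{2\pi}. \tag{3}$$
The logarithm is principal, so $-\frac12\le\operatorname{Im}\nu_k<\frac12$.

We use the following classical facts [S, KN]. For real data, the monic orthogonal polynomials of $\mu$ are given by $\Phi_0=\Phi_0^*=1$ and
$$\Phi_k=z\Phi_{k-1}+c_k\Phi_{k-1}^*,\qquad \Phi_k^*=\Phi_{k-1}^*+c_{-k}z\Phi_{k-1},\qquad c_{-k}=\bar c_k. \tag{4}$$
For $k<N$ their zeros lie in the open unit disc $\mathbb D$. The same recursion gives $\Phi_N=\prod_j(z-z_j)$, with $c_N=\Phi_N(0)$; in our case $c_N=-1$. Verblunsky's theorem says that $(c_1,\dots,c_N)\in\mathbb D^{N-1}\times\partial\mathbb D$ parametrizes the probability measures on the circle with exactly $N$ atoms. The identity for $d_k$ in (3) is also classical for real data, and it extends to $\mathcal P^*$ by analyticity.

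### Data at infinity

Let $K=\{\pm1,\dots,\pm(N-1)\}$. For $k,l\in K$ with $l\neq\pm k$, put
$$m_k=2\sin\frac{\pi k}N,\qquad X_{kl}=\frac{\sin^2\frac{\pi(k-l)}{2N}}{\sin^2\frac{\pi(k+l)}{2N}}.$$
For $1\le k<N$, put
$$\varphi_k(r)=m_kr+\nu_k\log(m_k^3r)-\sum_{1\le l<N,\ l\ne k}\nu_l\log X_{kl}.$$

**Theorem 1 (all real solutions).** *Every real solution of (1) exists on $(0,\infty)$ and satisfies (2) for a real $(\gamma,\rho)\in\mathcal P$. As $r\to\infty$,*
$$q_j=-2\sum_{k=1}^{N-1}\sqrt{\frac{\nu_k}{m_kr}}\,\cos\Big(\varphi_k(r)+\frac{2\pi jk}N-\frac\pi4-\arg c_k-\arg\Gamma(1+i\nu_k)\Big)+O(r^{-1}).$$
*The map $q\mapsto(c_1,\dots,c_{N-1})$ is a bijection from the real solutions onto $\mathbb D^{N-1}$.*

For complex data define
$$B_{\pm k}=\frac{c_{\mp k}\,\Gamma(1\mp i\nu_k)\,e^{\pi\nu_k/2}}{\sqrt{2\pi m_kr}}\,e^{\pm i(\varphi_k-\pi/4)}\qquad(1\le k<N),$$
$$T_j=\sum_{\substack{I\subset K\\ I\cap(-I)=\emptyset}}\ \prod_{k\in I}\frac{\omega^{jk}B_k}{1-\omega^k}\prod_{\substack{k,l\in I\\ k<l}}X_{kl},\qquad \kappa=\frac{\Delta_1}{\Delta_N^{1/N}}\exp\Big(-\frac{2\pi}N\sum_{k=1}^{N-1}(N-k)\nu_k\Big).$$
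The function $\Delta_N$ has no zeros on the convex set $\mathcal P$, and we take the root that is positive for real data. By (3), $\kappa^N=1$, and $\kappa=1$ for real data. Note also that $B_kB_{-k}=\nu_k/(m_kr)$.

**Theorem 2 (complex and singular solutions).** *Let $(\gamma,\rho)\in\mathcal P^*$. The functions $e^{q_j}$ continue meromorphically to a sector around $(0,\infty)$. As $\operatorname{Re}r\to+\infty$ with $\operatorname{Im}r$ bounded,*
$$e^{q_j(r)}=\kappa\,\frac{T_{j+1}(r)+O(r^{-1})}{T_j(r)+O(r^{-1})}. \tag{5}$$
*The error terms are holomorphic, and no neighbourhoods of zeros or poles are excluded.*

For a real solution put
$$V=\sum_j(e^{q_{j+1}-q_j}-1),\qquad H=r\big(\tfrac12|q'|^2+V\big).$$
Define $\tau$ by $(\log\tau)'=H/2N$ and $\tau\sim r^{|\gamma|^2/4N}$ as $r\to0$. Up to an elementary factor, $\tau$ is the geometric mean of the $N$ Toda tau functions.

Let $G$ be the Barnes function, and let $\mathcal D(z)=\operatorname{Im}\operatorname{Li}_2(z)+\arg(1-z)\log|z|$ be the Bloch–Wigner dilogarithm. Put
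$$F(u)=\log\big(G(1+u)G(1-u)\big)-u\log\frac{\Gamma(u)}{\Gamma(1-u)},\qquad \mathcal V=\sum_{k=1}^{N-1}\ \sum_{\Phi_k(a)=0}\ \sum_{\Phi_{k+1}(b)=0}\mathcal D(a/b).$$
Zeros are counted with multiplicity. Where some $c_k$ vanishes, $\mathcal V$ is defined by continuity (Lemma 9).

**Theorem 3 (connection constant).** *For every real solution, as $r\to\infty$,*
$$\log\tau=r\sum_km_k\nu_k+\frac12\sum_k\nu_k^2\,\log r+\log\Upsilon+o(1),$$
*where $k,l$ run from $1$ to $N-1$ and*
$$\begin{aligned}\log\Upsilon={}&\sum_k\Big(\log|G(1+i\nu_k)|+\tfrac32\nu_k^2\log m_k\Big)-\sum_{k<l}\nu_k\nu_l\log X_{kl}-\frac{\mathcal V}{2\pi}\\&-\frac{\gamma\cdot\rho}{2N}-\frac{|\gamma|^2}{4N}\log 2N+\sum_{1\le i<j\le N}\Big(F(x_j-x_i)-F\big(\tfrac{j-i}N\big)\Big).\end{aligned}$$

### Special cases and scope

Take $N=3$ and $q=(-v,0,v)$. In the notation of [G1], the weights are proportional to $\big(q^{\mathbb R},\,2\cos\frac{\pi(1-\gamma)}3,\,1/q^{\mathbb R}\big)$. Theorem 1 then reproduces their amplitude and phase.

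In the same reduction, suppose $d_1=d_2<0$ and write $\omega B_1/(1-\omega)=2e^{i\vartheta}$. The leading term of (5) is $e^v=1-\frac3{2\sin^2(\vartheta/2)}$, which is the singular behaviour found in [KV2].

For even $N$, the shift $q_j\mapsto q_j+(-1)^j\pi i/2$ reverses the sign of the right side of (1). So Theorem 2, with weights $(-1)^jw_j$, also solves the connection problem for generic $tt^*$-Toda solutions that behave like (2).

We do not treat the locus $\Delta_1\cdots\Delta_{N-1}=0$, other behaviour at the origin, or the $tt^*$ sign for odd $N$.

**Method.** Each real solution has a unitary monodromy operator. We show that the spectral measure of a positive wave function is proportional to $\mu$. We then construct such a wave function from a scalar Riemann–Hilbert problem whose jumps are the recursion (4). Its analysis uses the method of Deift and Zhou [DZ], with a finite-rank correction in the spirit of Bothner and Its [BI]. The use of the action integral for the tau function follows [IP].

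## 2. The origin and the spectral measure

Put $t=\log r$, write dots for $\partial_t$, and let $a_j=e^{(q_{j+1}-q_j)/2}$. Then (1) reads $\ddot q_j=r^2(a_j^2-a_{j-1}^2)$. Below, $\varepsilon$ denotes a small positive constant.

**Lemma 4.** *(a) For $(\gamma,\rho)\in\mathcal P$ there is a unique solution satisfying (2). It is holomorphic in $(r,\gamma,\rho)$ for small $|r|$ and $|\arg r|<1$. The error in (2) and its $t$-derivative are $O(|r|^\varepsilon)$, locally uniformly on $\mathcal P$.*

*(b) Every real solution exists on $(0,\infty)$ and is of this form.*

*Proof.* (a) Put $y=q-\gamma t-\rho$ and $E_j=e^{\rho_{j+1}-\rho_j+\beta_jt}$. The problem is equivalent to
$$y_j(t)=\int_{-\infty}^t(t-t')\big(E_je^{y_{j+1}-y_j}-E_{j-1}e^{y_j-y_{j-1}}\big)(t')\,dt'.$$
The right side is a contraction when $\operatorname{Re}t$ is sufficiently negative.

(b) Put $v_j=2t+q_{j+1}-q_j$ and $E=\frac12|\dot q|^2+\sum e^{v_j}$. Then $0\le\dot E=2\sum e^{v_j}\le2E$. Hence the solution is global and $\sum e^{v_j}$ is integrable at $t=-\infty$. It follows that $\dot q$ has a limit $\gamma$ there, with all $\beta_j\ge0$.

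Suppose some $\beta_j$ vanishes. Since $\sum\beta_j=2N$, there are integers $a<b-1$ with $\beta_a,\beta_b>0$ and $\beta_j=0$ for $a<j<b$. Let $W=\sum_{a<j<b}(j-a)(b-j)v_j$. From $\ddot v_j=e^{v_{j+1}}-2e^{v_j}+e^{v_{j-1}}$ we get, for $t\le0$,
$$\ddot W\le(b-a-1)(e^{v_a}+e^{v_b})\le Ce^{\varepsilon t}.$$
Since $\dot W(-\infty)=0$, the function $W$ is bounded below for $t\le0$. This contradicts the integrability of $\sum e^{v_j}$. So all $\beta_j>0$, and $\ddot q=O(e^{\varepsilon t})$ gives (2). ∎

We use Mikhailov's Lax pair in the form
$$\begin{aligned}(\partial_s+\partial_t)\psi_j&=\tfrac12\dot q_j\psi_j+re^sa_j\psi_{j+1},\\(\partial_s-\partial_t)\psi_j&=\tfrac12\dot q_j\psi_j+re^{-s}a_{j-1}\psi_{j-1},\end{aligned}\qquad\psi_{j+N}=\psi_j. \tag{6}$$
Cross-differentiation gives $\big(\ddot q_j-r^2(a_j^2-a_{j-1}^2)\big)\psi_j=0$. So for a real solution $q$, the solutions $\psi(r,s)$ of (6) on $(0,\infty)\times\mathbb C$ form an $N$-dimensional space.

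For $s=i\theta$ with $\theta$ real, both $\partial_\theta$ and $\partial_t$ act by anti-Hermitian matrices. Hence
$$\langle\psi,\tilde\psi\rangle=\sum_j\psi_j(r,i\theta)\overline{\tilde\psi_j(r,i\theta)}$$
is independent of $r$ and $\theta$. The operator
$$(M\psi)_j(r,s)=\omega^j\psi_j(r,s+2\pi i/N)$$
preserves (6) and is unitary.

**Proposition 5.** *Let $q$ be a real solution with data $(\gamma,\rho)$. Let $\psi\ne0$ solve (6), and suppose that for one value of $r$ all $\psi_j(r,s)$, $s\in\mathbb R$, are nonnegative. Then the spectral measure of $M$ at $\psi$ is proportional to $\mu$.*

*Proof.* The off-diagonal coefficients in (6) are positive. So nonnegativity propagates in the directions $\partial_s\pm\partial_t$, and it holds for all $r$. Normalize $|\psi(r,0)|=1$.

*Step 1: a limit system.* The vector $g_j=e^{-\gamma_js/2}\psi_j$ satisfies
$$\partial_sg_j=O(r^\varepsilon)g_j+O(e^{\beta_j(t+s)/2})g_{j+1}+O(e^{\beta_{j-1}(t-s)/2})g_{j-1}.$$
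Put $Y=re^{-s}/2$ and $u_j=e^{-q_j/2}\psi_j$, so that $g_j=(2Y)^{\gamma_j/2}e^{\rho_j/2+o(1)}u_j$. Fix $Y\in(0,1]$ and let $r\to0$. By Gronwall's inequality, the transfer matrix of $g$ between this point and $s=0$ is bounded, as is its inverse. Moreover,
$$\psi(r,0)=\big(I+O(Y^\varepsilon)+o(1)\big)\Big((2Y)^{\gamma_j/2}e^{\rho_j/2}u_j(Y)\Big)_j. \tag{7}$$
The equation for $u$ is
$$-Y\partial_Yu_j=\tfrac12\dot q_ju_j+Yu_{j-1}+\frac{r^2a_j^2}{4Y}u_{j+1}.$$
So every sequence $r\to0$ has a subsequence along which $u$ converges to a nonzero nonnegative solution of
$$-\partial_Yu_j=\frac{\gamma_j}{2Y}u_j+u_{j-1},\qquad Y>0. \tag{8}$$

*Step 2: its nonnegative solution.* As $Y\to\infty$, the transfer matrices of (8) from $Y+1$ to $Y$ tend to the exponential of a cyclic shift. That matrix has positive entries. By Birkhoff's theorem [B], these transfer matrices map the nonnegative cone into a bounded set for Hilbert's projective metric, and they contract this metric uniformly. So a nonnegative solution of (8) is unique up to a factor.

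Substitution shows that one solution is
$$u_j=\frac1{2\pi i}\int_{L-i\infty}^{L+i\infty}N^\lambda\prod_{k=0}^{N-1}\Gamma\Big(\frac{\lambda+j}N-x_{j-k}\Big)Y^{-\lambda}\,d\lambda,\qquad L\text{ large}.$$
It is positive, being a Mellin convolution of positive functions. The rightmost pole is $\lambda=\gamma_j/2$, and its residue gives
$$(2Y)^{\gamma_j/2}e^{\rho_j/2}u_j\to N\sqrt{w_j}\qquad(Y\to0).$$
By (7), $\psi_j(r,0)^2\to w_j/\Delta_1$ as $r\to0$.

*Step 3: moments.* For bounded $s$, the $s$-equation in (6) tends to $\partial_s\psi_j=\gamma_j\psi_j/2$ as $r\to0$. Therefore $\langle M^n\psi,\psi\rangle=\sum_jz_j^nw_j/\Delta_1$ for all $n\in\mathbb Z$. ∎

## 3. A scalar Riemann–Hilbert problem

In Sections 3 and 4, $c=(c_k)_{k\in K}$ is any complex vector with all $d_k=1-c_kc_{-k}\ne0$, and $e^{-2\pi\nu_k}=d_k$.

We work on the cylinder $s\in\mathbb C/2\pi i\mathbb Z$, whose ends we denote by $\pm\infty$. Put $s_k=\pi ik/N$ and $h=\pi/4N$, and assume $|\arg r|<h/2$.

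In the strip $|\operatorname{Im}\zeta|<2h$, draw four curves from $0$. They follow the rays $\arg\zeta=\pm\frac\pi4,\pm\frac{3\pi}4$ until $|\operatorname{Im}\zeta|=h$ and then continue horizontally outwards. Together with the positive axis they divide the strip into five regions. For $1\le k<N$, let $C_k(\zeta)$ be $I$ in the left region, and in the others let it be
$$\underset{\text{top}}{\begin{pmatrix}1&0\\c_k&1\end{pmatrix}},\quad\underset{\text{bottom}}{\begin{pmatrix}1&c_{-k}\\0&1\end{pmatrix}},\quad\underset{\text{upper right}}{\begin{pmatrix}1&c_{-k}/d_k\\c_k&1/d_k\end{pmatrix}},\quad\underset{\text{lower right}}{\begin{pmatrix}1/d_k&c_{-k}\\c_k/d_k&1\end{pmatrix}}.$$

Translate the five curves by every $s_k$, $k\in K$. A scalar function $\Psi$, holomorphic off these translates, is *admissible* if for each $1\le k<N$ the row vector
$$\big(\Psi(\zeta+s_k),\,\Psi(\zeta-s_k)\big)\,C_k(\zeta)^{-1}$$
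extends holomorphically to the strip. Admissibility does not involve $r$. It is preserved by $\partial_s$ and by multiplication by $e^{\pm Ns}$.

Using principal powers, put
$$\delta(s)=\prod_{k=1}^{N-1}(1-e^{s-s_k})^{-i\nu_k}(1-e^{s+s_k})^{i\nu_k}.$$

**Problem $j$.** Find $f$, bounded near both ends, such that $\Psi=\delta\,e^{js+r\sinh s}f$ is admissible.

Call $(r,c)$ *$j$-regular* if the only solution with $f(+\infty)=0$ is zero. This depends only on $j$ modulo $N$.

**Lemma 6.** *Solutions have asymptotic expansions in powers of $e^{\mp s}$ at $\pm\infty$. At a $j$-regular point there is a unique solution $f_j$ with $f_j(+\infty)=1$, and its expansions can be differentiated in $s$ and $r$. Locally in $(r,c)$, the non-regular points are the zeros of a holomorphic function. If this function is not identically zero, $f_j$ depends meromorphically on $(r,c)$.*

*Proof.* Put
$$\mathbf f=\big(f(\zeta+s_k),f(\zeta-s_k)\big),\qquad\boldsymbol\delta=\operatorname{diag}\big(\delta(\zeta+s_k),\delta(\zeta-s_k)\big),\qquad\Theta=js_k+\tfrac i2m_kr\cosh\zeta.$$
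Admissibility says that $\mathbf f$ is a holomorphic row vector times $C_k\boldsymbol\delta^{-1}e^{-\Theta\sigma_3}$, where $\sigma_3=\operatorname{diag}(1,-1)$.

Both $C_k$ and $\boldsymbol\delta$ jump by $d_k^{\sigma_3}$ across the positive axis, so $f$ has no jump there. On the other four curves the jumps of $\mathbf f$ are unipotent. Their off-diagonal entries carry $e^{2\Theta}$ in the first and third quadrants, and $e^{-2\Theta}$ in the second and fourth. These factors decay faster than any exponential at the ends.

Smooth the unipotent jumps with cutoff functions outside the disc $|\zeta|\le h$. Extend the smoothed $C_k\boldsymbol\delta^{-1}$ over the disc as a smooth invertible matrix. This is possible because its determinant has winding number zero, and locally it can be done holomorphically in $c$.

The problem becomes a linear equation expressing $\bar\partial f(s)$ through $f(s)$ and $f(s\mp2s_k)$. Its coefficients are smooth, holomorphic in $(r,c)$, and vanish to infinite order at the ends. Inverting $\bar\partial$ on the sphere with coordinate $e^s$ gives $f=f(+\infty)+\mathcal Kf$, where $\mathcal K$ is compact on continuous functions.

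The Fredholm alternative and the analytic Fredholm theorem give the statements on existence and parameter dependence. Expanding the Cauchy kernel gives the expansions at the ends. ∎

**Lemma 7.** *Near a point that is $j$-regular for all $j$, the numbers $f_j(-\infty)$ are nonzero. The functions $q_j=\log f_j(-\infty)$ and $\psi_j=e^{-q_j/2}\delta\,e^{r\sinh s}f_j$ satisfy (6). Hence $q$ satisfies the differential equations in (1).*

*Proof.* If $f_j(-\infty)=0$, then $e^{-s}f_j$ contradicts $(j+1)$-regularity. Uniqueness gives $f_{j+N}=f_j$.

Let $\Psi_j$ correspond to $f_j$, and note that $\delta'/\delta\to0$ at both ends. The functions
$$(\partial_s+\partial_t-j)\Psi_j-r\Psi_{j+1},\qquad(\partial_s-\partial_t-j)\Psi_j-re^{q_j-q_{j-1}}\Psi_{j-1}$$
are admissible. After division by $\delta e^{js+r\sinh s}$ they are bounded at both ends, because their growing terms cancel. So both are multiples of $\Psi_j$.

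Evaluation at $-\infty$ shows that the first equals $\dot q_j\Psi_j$. Evaluation at $+\infty$ shows that the second is zero. These two identities are (6). ∎

## 4. Asymptotic solution

**Proposition 8.** *Let $|\operatorname{Im}\nu_k|\le\frac12$ for all $k$, and let $\operatorname{Re}r\to\infty$ with $\operatorname{Im}r$ bounded. There are holomorphic functions $R=T_{j+1}+O(r^{-1})$ and $Q=T_j+O(r^{-1})$ with the following property: where $Q\neq0$, the point is $j$-regular and $f_j(-\infty)=R/Q$.*

*If all $\nu_k$ are real, then $f_j=1+O(r^{-1/2})$ on the real axis and at the points $\pi i(k+\frac12)/N$, $k\in\mathbb Z$. All estimates are locally uniform in the data.*

*Proof.* All $B_k$ are bounded under these assumptions.

*Step 1: the local model.* Fix $1\le k<N$ and write $\nu=\nu_k$. We use the standard parabolic-cylinder model [DZ, FIKN] in the following form. There is an entire unimodular matrix $Z(y)$ such that, in each of the five sectors corresponding to our regions and slightly beyond it,
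$$Z(y)C_k=\begin{pmatrix}1+O(y^{-2})&b_+y^{-1}+O(y^{-3})\\b_-y^{-1}+O(y^{-3})&1+O(y^{-2})\end{pmatrix}e^{iy^2\sigma_3/4}(-y)^{-i\nu\sigma_3},$$
$$b_\pm=(2\pi)^{-1/2}c_{\mp k}\,\Gamma(1\mp i\nu)\,e^{\pi\nu/2\mp\pi i/4}.$$
Here $Z'=\left(\begin{smallmatrix}iy/2&-ib_+\\ib_-&-iy/2\end{smallmatrix}\right)Z$ and $b_+b_-=\nu$.

To check the constants, note that the $(2,2)$ entry of $ZC_k$ in the top sector is $e^{\pi\nu/4}D_{i\nu}(-e^{\pi i/4}y)$. In the bottom sector, the second row is
$$\Big(-b_-e^{\pi\nu/4-\pi i/4}D_{-1-i\nu}(-e^{-\pi i/4}y),\ \ e^{-3\pi\nu/4}D_{i\nu}(e^{\pi i/4}y)\Big).$$
The required jump relation between these entries is the classical identity
$$D_p(z)=e^{\pi ip}D_p(-z)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{\pi i(p+1)/2}D_{-p-1}(-iz).$$

*Step 2: matching.* Put $y=2\sqrt{m_kr}\sinh(\zeta/2)$, so that $\Theta=js_k+im_kr/2+iy^2/4$. The diagonal matrix
$$E=\boldsymbol\delta\,(-y)^{i\nu\sigma_3}e^{(js_k+im_kr/2)\sigma_3},$$
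with the cut taken along $\zeta>0$, is holomorphic and invertible for $|\zeta|\le h$. The formula for $\delta$ shows that $E_{11}/E_{22}$ is $\omega^{jk}e^{i\varphi_k}$ times a holomorphic function that is independent of $r$ and equals $1$ at $\zeta=0$.

Let $f$ solve Problem $j$. Then $\mathbf f\,\boldsymbol\delta e^{\Theta\sigma_3}(ZC_k)^{-1}E^{-1}$ is holomorphic in the disc. Expand it on $|\zeta|=h$, using $(E_{11}/E_{22})^{\pm1}y^{-3}=O(r^{-1})$. Its two components show that, for every $k\in K$,
$$f(\zeta-s_k)-\frac{A_k(\zeta)}\zeta f(\zeta+s_k)+O(r^{-1})f(\zeta-s_k)+O(r^{-1})f(\zeta+s_k) \tag{9}$$
is the boundary value of a function holomorphic in the disc. Here $A_k$ is holomorphic, $A_k=O(|B_k|)$, and $A_k(0)=\omega^{jk}B_k$.

*Step 3: reduction to a finite system.* Consider the contour formed by the circles $|s-s_k|=h$ and the jump curves outside them. We measure boundary values on it in $L^2$ with weight $1/\cosh\operatorname{Re}s$. The notation $O(\eta)f$ means a linear operator of norm $O(\eta)$, holomorphic in $r$, applied to these boundary values. We use the $L^2$ boundedness of Cauchy operators on piecewise smooth contours.

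Outside the discs, the jumps differ from $I$ by $O(e^{-\varepsilon|r|\cosh\operatorname{Re}s})$. With $\alpha=f(+\infty)$, Cauchy's formula there gives
$$f=\alpha+\sum_{k\in K}P_kf+O(e^{-\varepsilon|r|})f,\qquad P_kf(s)=\frac1{2\pi i}\oint_{|s'+s_k|=h}\frac{f(s')\,ds'}{e^{s-s'}-1}. \tag{10}$$
The operator $P_k$ annihilates (9), so
$$P_kf=P_k\big[A_k(\zeta)f(\zeta+s_k)/\zeta\big]+O(r^{-1})f.$$
In particular, $P_kf=O(|B_k|+|r|^{-1})f$.

Insert (10) in the bracket. The term $P_{-k}f$ contributes $O(r^{-1})f$, because $B_kB_{-k}=O(r^{-1})$. Every other $P_lf$ is holomorphic in the disc around $s_k$. The residue theorem therefore gives
$$P_kf=\frac{\xi_k}{e^{s+s_k}-1}+O(r^{-1})f,\qquad\xi_k=\omega^{jk}B_k\Big(\alpha+\sum_{l\ne-k}P_lf(s_k)\Big). \tag{11}$$
The errors are Cauchy integrals. So their bounds also hold pointwise away from the contour, including at $-\infty$.

By (10), (11) and a Neumann series, $f$ is a uniformly bounded linear function of $(\alpha,\xi)$, holomorphic in $r$. Put $\lambda_k=e^{s_k}$ and $A=\operatorname{diag}(\omega^{jk}B_k)$. Let $\mathcal C_{kl}=(1-\lambda_k\lambda_l)^{-1}$ for $l\ne-k$, and let $\mathcal C_{k,-k}=0$. We obtain
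$$(I+A\mathcal C)\xi=\alpha A\mathbf 1+O(r^{-1})(\alpha,\xi),\qquad f(-\infty)=\alpha-\mathbf 1^T\xi+O(r^{-1})(\alpha,\xi).$$

*Step 4: determinants.* Let $Q=\det(I+A\mathcal C)+O(r^{-1})$ be the determinant of this system for $\xi$. If $Q\ne0$, then $\alpha=0$ forces $\xi=0$ and hence $f=0$. This is regularity.

For $\alpha=1$, Cramer's rule gives $f_j(-\infty)=R/Q$, where
$$R=\det\big(I+A(\mathcal C-\mathbf 1\mathbf 1^T)\big)+O(r^{-1}).$$
Expand both determinants in principal minors. A minor containing both $k$ and $-k$ is $O(r^{-1})$. For any other index set $I$, Cauchy's determinant formula gives
$$\det\mathcal C_I=\prod_{k\in I}(1-\omega^k)^{-1}\prod_{k,l\in I,\ k<l}X_{kl}.$$
Thus $Q=T_j+O(r^{-1})$. For $l\ne-k$ we have $\mathcal C_{kl}-1=\lambda_k\lambda_l\mathcal C_{kl}$, and $\lambda_k^2=\omega^k$. Thus $R=T_{j+1}+O(r^{-1})$.

Finally, if all $\nu_k$ are real, then $A$ and $\xi$ are $O(r^{-1/2})$. The last assertion follows from (10) and (11). ∎

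## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Take a real $(\gamma,\rho)\in\mathcal P$ and define $c$ by (3). By Proposition 8, all large real $r$ are regular for all $j$.

Since $c_{-k}=\bar c_k$, admissibility is preserved by $\Psi(s)\mapsto\overline{\Psi(\bar s)}$. The function $\delta$ is invariant under this map and positive on $\mathbb R$. By uniqueness, $f_j$ is real on $\mathbb R$. By Proposition 8, it is positive there for large $r$.

Lemma 7 therefore gives a real solution $\hat q_j=\log f_j(-\infty)$ and a positive solution $\psi$ of (6). The sum $\sum\hat q_j$ is affine in $t$ and tends to zero, so it vanishes. Proposition 8 gives
$$\hat q_j=-\sum_{k\in K}\omega^{jk}B_k+O(r^{-1}), \tag{12}$$
which is the formula in Theorem 1. By Lemma 4, $\hat q$ extends to $(0,\infty)$ and has data $(\hat\gamma,\hat\rho)$ at zero. We must show that these equal $(\gamma,\rho)$.

For $0\le k<N$, let $\psi^{[\pm k]}$ be the solution of (6) obtained from the region containing $\pm\pi i(k+\frac12)/N$. Thus $\psi^{[0]}=\psi$. The bottom and top values of $C_k$ differ by the right factor $\left(\begin{smallmatrix}d_k&-c_{-k}\\c_k&1\end{smallmatrix}\right)$. So admissibility gives
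$$M^k\psi^{[k]}=d_kM^k\psi^{[k-1]}+c_k\psi^{[-k]},\qquad\psi^{[1-k]}=-c_{-k}M^k\psi^{[k-1]}+\psi^{[-k]}.$$
These relations are equivalent to (4). By induction,
$$M^k\psi^{[k]}=\Phi_k(M)\psi,\qquad\psi^{[-k]}=\Phi_k^*(M)\psi.$$

Put $\chi_{2n}=z^{-n}\Phi_{2n}$ and $\chi_{2n-1}=z^{-n}\Phi^*_{2n-1}$, for indices $0,\dots,N-1$. Then
$$\chi_{2n}(M)\psi=M^n\psi^{[2n]},\qquad\chi_{2n-1}(M)\psi=M^{-n}\psi^{[1-2n]}.$$
Evaluate these vectors at $s=\pi i/2N$ and let $r\to\infty$. By Proposition 8 they equal $(\omega^{nj})_j+o(1)$ and $(\omega^{-nj})_j+o(1)$ respectively, up to nonzero scalars of constant modulus.

The $N$ exponents $0,-1,1,-2,\dots$ are distinct modulo $N$. Since the inner product does not depend on $r$, the vectors $\chi_k(M)\psi$ are exactly orthogonal.

The $\chi_k$ are obtained from $1,z^{-1},z,z^{-2},\dots$ by a unitriangular substitution. Their orthogonality thus says that $\Phi_0,\dots,\Phi_{N-1}$ are the monic orthogonal polynomials of the spectral measure of $\psi$. By Proposition 5, this measure is proportional to $\mu(\hat\gamma,\hat\rho)$. Both $\mu(\hat\gamma,\hat\rho)$ and $\mu(\gamma,\rho)$ have $c_N=-1$, so Verblunsky's theorem makes them proportional.

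Finally, $(\gamma,\rho)\mapsto\mu/\Delta_1$ is a bijection from the real points of $\mathcal P$ onto the $N$-atom probability measures with $c_N=-1$. Indeed, the atoms of such a measure have unique lifts $x_1<\dots<x_N<x_1+1$ with $\sum x_j=(N+1)/2$. These lifts determine $\gamma$, and the weights then determine $\rho$.

Hence $(\hat\gamma,\hat\rho)=(\gamma,\rho)$. The remaining assertions follow from Lemma 4 and Verblunsky's theorem. ∎

**Proof of Theorem 2.** Replacing $\nu_k$ by $\nu_k+i$ multiplies $\delta$ by $(1-e^{s-s_k})/(1-e^{s+s_k})$. This multiplies $f_j(-\infty)$ by $\omega^{-k}$ and $\kappa$ by $\omega^k$. So $\kappa f_j(-\infty)$ does not depend on the branches of the $\nu_k$.

Every point of $\mathcal P^*$ admits regular values of $r$. Indeed, with our branches $B_{-k}\to0$ for $k>0$, while $B_k$ is small when $\operatorname{Im}r$ is a large constant. Then $T_j$ is close to $1$, and Proposition 8 applies.

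By Lemma 6, $\kappa f_j(-\infty)$ is therefore meromorphic on $\{|\arg r|<h/2\}\times\mathcal P^*$, and also in $r$ for each fixed $(\gamma,\rho)$.

For real data it equals $e^{q_j}$ for large $r$, by the preceding proof. By analyticity this also holds for small $r$. For small $|r|$, the function $e^{q_j}$ is holomorphic in $(\gamma,\rho)$ by Lemma 4. The identity theorem extends the equality to the connected set $\mathcal P^*$.

So $\kappa f_j(-\infty)$ is the meromorphic continuation of $e^{q_j}$, and Proposition 8 gives (5). ∎

## 6. Proof of Theorem 3

All data are now real, and $\mathrm d$ denotes the differential in $(\gamma,\rho)$ at fixed $r$.

### Reduction to the action

Put $p=rq'$ and
$$S(r)=\lim_{r_0\to0}\Big(\int_{r_0}^rr\big(\tfrac12|q'|^2-V\big)\,dr+\tfrac12|\gamma|^2\log r_0\Big).$$
Equation (1) and Lemma 4 give
$$\mathrm dS=p\cdot\mathrm dq-\gamma\cdot\mathrm d\rho,\qquad(rH)'=2rV.$$
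Hence $U=2N\log\tau+\frac12|\gamma|^2$ equals $S+rH$, since both have derivative $H$ and they agree as $r\to0$. Equivalently,
$$(U/r)'=-S/r^2. \tag{13}$$

Near a real parameter point we have $|\operatorname{Im}\nu_k|\le\frac18$. There Proposition 8 gives (12) with error $O(r^{-3/4})$. By Cauchy's estimates, this formula can be differentiated in $r$ and in the parameters with the same error.

For real data write $B_k=\sqrt{\nu_k/(m_kr)}\,e^{i(m_kr+\nu_k\log r+\vartheta_k)}$, where
$$\vartheta_k=3\nu_k\log m_k-\sum_{l\ne k}\nu_l\log X_{kl}-\frac\pi4-\arg c_k-\arg\Gamma(1+i\nu_k).$$
Substitute (12) and sum over $j$. We find $H\to2N\sum m_k\nu_k$ and
$$\begin{aligned}\tfrac12(p\cdot\mathrm dq-q\cdot\mathrm dp)&=iNr\sum_{k\in K}m_kB_k\,\mathrm dB_{-k}+o(1)\\&=2N\sum_{k=1}^{N-1}\nu_k\,(\log r\,\mathrm d\nu_k+\mathrm d\vartheta_k)+o(1).\end{aligned}$$
The errors are locally uniform. The forms $\nu_k\,\mathrm d\arg c_k$ are smooth also at $c_k=0$.

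Integrate in the parameters, starting from the zero solution. This gives
$$S=\tfrac12p\cdot q+N|\nu|^2\log r+S_\infty+o(1),\qquad\mathrm dS_\infty=2N\sum\nu_k\,\mathrm d\vartheta_k-\gamma\cdot\mathrm d\rho.$$
Now integrate (13) from $r$ to $\infty$. The term $\frac12p\cdot q=\frac r4(|q|^2)'$ contributes $O(r^{-1})$ to $U$, by integration by parts. Thus
$$U=2Nr\sum m_k\nu_k+N|\nu|^2(\log r+1)+S_\infty+o(1).$$
This is the stated expansion of $\log\tau$. Since $\mathrm dx=\mathrm d\gamma/2N$, its constant satisfies
$$\mathrm d\log\Upsilon=\mathrm d\Big(\frac{|\nu|^2}2-\frac{|\gamma|^2}{4N}-\frac{\gamma\cdot\rho}{2N}\Big)+\sum\nu_k\,\mathrm d\vartheta_k+\rho\cdot\mathrm dx, \tag{14}$$
and $\Upsilon=1$ for the zero solution.

### A dilogarithm identity

Put $\ell_j=\log|\Phi_{N-1}(z_j)|$.

**Lemma 9.** *The function $\mathcal V$ extends smoothly to all real data and vanishes at $\gamma=\rho=0$. It satisfies*
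$$\frac{\mathrm d\mathcal V}{2\pi}=\sum_k\nu_k\,\mathrm d\arg c_k+\sum_j\ell_j\,\mathrm dx_j.$$

*Proof.* Let $\eta(a,b)=\log|a|\,\mathrm d\arg b-\log|b|\,\mathrm d\arg a$. This form is antisymmetric and bimultiplicative, with $\eta(a,-1)=0$. Also $\mathrm d\mathcal D(z)=\eta(z,1-z)$.

Assume first that all $c_k\ne0$ and that all zeros are simple. Put
$$\Omega_k=\sum_{\Phi_k(a)=0}\eta\big(a,\Phi_{k-1}(a)\big).$$
Let $a$ run over the zeros of $\Phi_k$ and $b$ over those of $\Phi_{k+1}$. By (4),
$$\prod_b\Big(1-\frac ab\Big)=\frac{\Phi_{k+1}(a)}{c_{k+1}}=\Phi_k^*(a)=-\frac{d_k\,a\,\Phi_{k-1}(a)}{c_k},\qquad\prod_a\Big(1-\frac ab\Big)=\frac{\Phi_k(b)}{b^k}.$$
Since $\prod a=\pm c_k$, it follows that
$$\mathrm d\sum_{a,b}\mathcal D(a/b)=\Omega_k+\eta(c_k,d_k)-\Omega_{k+1}.$$
Sum over $k$, using $\Omega_1=0$, $\Omega_N=-2\pi\sum\ell_j\,\mathrm dx_j$ and $\eta(c_k,d_k)=2\pi\nu_k\,\mathrm d\arg c_k$. This proves the formula off a proper real-analytic subset.

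The right side is smooth everywhere, hence closed, and so it has a primitive on the convex parameter space. On the connected set $\prod c_k\ne0$, the continuous function $\mathcal V$ differs from this primitive by a constant. This gives the smooth extension.

The zero solution has $c_1=\dots=c_{N-1}=0$. Let $c_1,c_2,\dots,c_{N-1}$ tend to zero in that order. At the $k$th step all zeros of $\Phi_k$ tend to $0$, while those of $\Phi_{k+1}$ do not. Since $\mathcal D(0)=0$, the limit of $\mathcal V$ is $0$. ∎

### Integration of (14)

Take the inner product in $L^2(\mu)$ of $\Phi_{N-1}$ with the monic polynomial $\prod_{l\ne j}(z-z_l)$. It gives
$$w_j\,e^{\ell_j}\prod_{l\ne j}|z_j-z_l|=\|\Phi_{N-1}\|^2,$$
which is independent of $j$.

Put $g(u)=\log\frac{\Gamma(u)}{\Gamma(1-u)}$, so that $g(1-u)=-g(u)$. The definition of $w_j$ and Euler's reflection formula give
$$\rho_j=-\ell_j-\gamma_j\log2N-\sum_{k=1}^{N-1}g(x_j-x_{j-k})+(\text{a term independent of }j).$$
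With $u_{ij}=x_j-x_i$, and since $\sum\mathrm dx_j=0$,
$$\rho\cdot\mathrm dx=-\sum_j\ell_j\,\mathrm dx_j-\frac{\log2N}{4N}\,\mathrm d|\gamma|^2-\sum_{i<j}g(u_{ij})\,\mathrm du_{ij}.$$
The standard formula for $G'/G$ gives
$$-g(u)\,\mathrm du=\mathrm d\big(F(u)+u^2-u\big),\qquad-\nu\,\mathrm d\arg\Gamma(1+i\nu)=\mathrm d\Big(\log|G(1+i\nu)|-\frac{\nu^2}2\Big).$$
Also $\sum_{i<j}(u_{ij}^2-u_{ij})=|\gamma|^2/4N+\text{const}$.

Insert these identities in (14). The terms $|\nu|^2/2$ and $|\gamma|^2/4N$ cancel. By Lemma 9, the terms containing $\mathrm d\arg c_k$ and $\ell_j$ combine to $-\mathrm d\mathcal V/2\pi$. What remains is the differential of the expression in Theorem 3. That expression vanishes at the zero solution, so it equals $\log\Upsilon$. ∎
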